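\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Dyadic piecewise linear homeomorphisms of cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thompson's group $F$ consists of the piecewise linear homeomorphisms of the interval with dyadic breakpoints and with slopes that are powers of $2$. Its direct analog in dimension $n$ consists of the homeomorphisms of the cube that break along dyadic hyperplanes and are affine over $\Z[1/2]$ on each piece. We show that for every $n\geq 2$ this group is not finitely generated: it maps onto a free abelian group of infinite rank. The same holds over every ring $\Z[1/m]$ with $m\geq2$. The homomorphism is a weighted sum over the flags of faces of a subdivision, and it does not depend on the subdivision.
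\end{abstract}
\maketitle

\section{Introduction}
Thompson's group $F$ has two generators \cite{CFP} and is of type $FP_\infty$ \cite{BG}. The groups obtained by replacing $\Z[1/2]$ with $\Z[1/m]$ are finitely presented as well \cite{Stein}. It is natural to ask whether finite generation survives in higher dimensions. Brin's groups $nV$ \cite{Brin} are finitely generated, but they act on products of Cantor sets and not on cubes. Groups that do act on manifolds include Thurston's piecewise integral projective groups \cite[\S7]{CFP} and the groups of piecewise linear homeomorphisms of cubes studied by Calegari and Rolfsen \cite{CR}.

In this article we answer the question for the group obtained by reading the definition of $F$ in $n$ variables. We know of no earlier answer for any $n\geq2$.

\begin{defi}\label{def:G}
Let $m\geq 2$, $\Lambda=\Z[1/m]$ and $\Aff(\Lambda)=\Lambda^n\rtimes GL_n(\Lambda)$. A \emph{$\Lambda$-hyperplane} is a rational affine hyperplane in $\R^n$ that contains a point of $\Lambda^n$. We denote by $G_n(\Lambda)$ the set of orientation preserving homeomorphisms $g$ of $[0,1]^n$ for which there is a finite set of $\Lambda$-hyperplanes such that $g$ agrees on each of the resulting chambers with an element of $\Aff(\Lambda)$.
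\end{defi}

Since $\Aff(\Lambda)$ permutes the $\Lambda$-hyperplanes, $G_n(\Lambda)$ is a group, and $G_1(\Z[1/2])=F$. For an open set $U\subset(0,1)^n$ let $G_U$ be the subgroup of elements with support in $U$. We prove the following.

\begin{thm}\label{main}
Let $n\geq2$ and $m\geq2$. There is a homomorphism $c$ from $G_n(\Lambda)$ to a free abelian group such that $c(G_U)$ has infinite rank for every non-empty open set $U$.

Hence every subgroup of $G_n(\Lambda)$ that contains some $G_U\neq1$ maps onto a free abelian group of infinite rank. In particular $G_n(\Lambda)$ is not finitely generated, and it is not the normal closure of a finite set.
\end{thm}

The homomorphism is
$$c(g)=\sum_{P}\log\det(g|_P)\sum_{\Phi}\pm[\Phi].$$
Here $P$ runs over the cells of a subdivision on which $g$ is affine, $\Phi$ runs over the complete flags of faces of $P$, and $[\Phi]$ is the $\Aff(\Lambda)$-orbit of the flag of their affine spans. See Definition \ref{def:c} and Theorem \ref{indep}. Signed sums over flags go back to Hadwiger's invariants in the theory of scissors congruence \cite{Had,Sah}. For $n=1$, homomorphisms that add up jumps of the slope over orbits of breakpoints appear in the work of Bieri and Strebel \cite{BS}. The new phenomenon for $n\geq2$ is arithmetic: two $\Lambda$-hyperplanes can meet in a subspace without $\Lambda$-points, and the two hyperplanes need not be equivalent as seen from that subspace.

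The theorem does not cover one variant of the question. The elements that are affine on a triangulation with all \emph{vertices} in $\Lambda^n$ generate a subgroup of $G_n(\Lambda)$. We show in Proposition \ref{vertices} that it lies in the kernel of $c$, so it has infinite index. We do not decide whether it is finitely generated.

\subsection{Notation and conventions}
All polytopes are convex, compact and rational. A \emph{flag} in $\R^n$ is a chain $\Phi=(\Phi_0\subset\dots\subset\Phi_{n-1})$ of rational affine subspaces with $\dim\Phi_i=i$. It is a \emph{flag of $P$} if every $\Phi_i$ is the affine span of a face of the $n$-dimensional polytope $P$. We write $\mathcal O$ for the set of $\Aff(\Lambda)$-orbits of flags and $[\Phi]$ for the orbit of $\Phi$. For an abelian group $L$ we write $L[\mathcal O]$ for the direct sum of copies of $L$ indexed by $\mathcal O$.

A rational affine subspace \emph{avoids} a prime $p$ if it has no point with all coordinates in $\Z_{(p)}$. For $p\nmid m$ this property is invariant under $\Aff(\Lambda)$. Each rational affine subspace has a rational point, so it avoids only finitely many primes.

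\section{Flags and subdivisions}
A \emph{step function} is a finite real linear combination of indicator functions of $n$-dimensional polytopes. We identify two step functions if they agree outside finitely many hyperplanes.

Let $\Phi$ be a flag with $\Phi_0=\{y\}$. Choose a positively oriented basis $e_1,\dots,e_n$ with $\Phi_i=y+\langle e_1,\dots,e_i\rangle$. For $\varepsilon\in\{\pm1\}^n$ put
$$\gamma_\varepsilon(t)=y+\varepsilon_1te_1+\varepsilon_2t^2e_2+\dots+\varepsilon_nt^ne_n .$$
Let $\ell$ be a non-zero affine function with linear part $d\ell$. For small $t>0$ the sign of $\ell(\gamma_\varepsilon(t))$ is the sign of the first non-zero term of
\begin{equation}\label{signs}
\ell(y),\ \varepsilon_1\,d\ell(e_1),\ \dots,\ \varepsilon_n\,d\ell(e_n).
\end{equation}
So a step function $\varphi$ takes a well defined constant value $\varphi(\varepsilon)$ on $\gamma_\varepsilon(t)$ for small $t>0$. We set
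$$r_\Phi(\varphi)=\sum_{\varepsilon}\varepsilon_1\cdots\varepsilon_n\,\varphi(\varepsilon).$$
Any other choice of basis has the form $e_i'\in b_ie_i+\langle e_1,\dots,e_{i-1}\rangle$ with $\prod b_i>0$. By \eqref{signs} it only replaces $\varepsilon_i$ with $\sgn(b_i)\varepsilon_i$. Hence $r_\Phi$ depends only on $\Phi$, and it is linear in $\varphi$.

\begin{lemma}\label{flags}
Let $P$ be an $n$-dimensional polytope. If $\Phi$ is not a flag of $P$ then $r_\Phi(1_P)=0$. If it is, then $r_\Phi(1_P)=\pm1$. The sign is the orientation of a basis whose $i$-th vector points from the $(i-1)$-dimensional face into the $i$-dimensional face.
\end{lemma}
\begin{proof}
Let $\gamma'$ be the curve obtained from $\gamma_\varepsilon$ by dropping the last term. It lies in $\Phi_{n-1}$. By \eqref{signs}, an affine function that does not vanish identically on $\Phi_{n-1}$ has the same non-zero sign on $\gamma'(t)$ and on $\gamma_\varepsilon(t)$ for small $t>0$.

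If $\Phi_{n-1}$ is not the span of a facet, it follows that $1_P(\varepsilon)$ is independent of $\varepsilon_n$, and the terms cancel in pairs. If $\Phi_{n-1}$ is the span of a facet $Q$, then $1_P(\varepsilon)=1$ exactly when $\varepsilon_ne_n$ points to the side of $P$ and $\gamma'(t)\in Q$ for small $t>0$. This fixes $\varepsilon_n$, and what remains is the corresponding sum for $Q$ inside $\Phi_{n-1}$. The result follows by induction on $n$.
\end{proof}

By the lemma, for every step function $\varphi$ the sum
$$H(\varphi)=\sum_\Phi r_\Phi(\varphi)\,[\Phi]\in\R[\mathcal O]$$
is finite. It is linear in $\varphi$. We abbreviate $H(P)=H(1_P)\in\Z[\mathcal O]$. The lemma also gives
\begin{equation}\label{equiv}
H(\alpha P)=\sgn(\det\alpha)\,H(P)\qquad\text{for all }\alpha\in\Aff(\Lambda).
\end{equation}

\section{The homomorphism}
Let $L=\{\log\eta\mid\eta\in\Lambda^\times,\ \eta>0\}$. This is a free abelian group, and hence so is $L[\mathcal O]$.

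\begin{defi}\label{def:c}
Let $g\in G_n(\Lambda)$. Let $\mathcal P$ be a finite set of $n$-dimensional polytopes with disjoint interiors and union $[0,1]^n$, on each of which $g$ is affine. We define
$$c^{\mathcal P}(g)=\sum_{P\in\mathcal P}\log\det(g|_P)\,H(P)\in L[\mathcal O].$$
\end{defi}

\begin{thm}\label{indep}
The element $c(g)=c^{\mathcal P}(g)$ does not depend on $\mathcal P$, and $c:G_n(\Lambda)\to L[\mathcal O]$ is a homomorphism.
\end{thm}
\begin{proof}
Let $J_g$ be the logarithm of the Jacobian of $g$, extended by zero outside the cube. It is a step function, equal to $\sum_P\log\det(g|_P)1_P$. By linearity $c^{\mathcal P}(g)=H(J_g)$, which does not involve $\mathcal P$.

Given $g$ and $h$, choose $\mathcal P$ such that $h$ is affine on each $P\in\mathcal P$ and $g$ is affine on each $h(P)$. Each $h|_P$ is an element of $\Aff(\Lambda)$ with positive determinant, so $H(h(P))=H(P)$ by \eqref{equiv}. Therefore
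$$c(gh)=\sum_P\log\det(g|_{h(P)})\,H(h(P))+\sum_P\log\det(h|_P)\,H(P)=c(g)+c(h).\qedhere$$
\end{proof}

The formula $c(g)=H(J_g)$ also makes sense for compactly supported homeomorphisms of $\R^n$ that are piecewise affine in the sense of Definition \ref{def:G}. Conjugation by $y\mapsto m^{-r}y+b$ with $b\in\Lambda^n$ does not change $c(g)$, by \eqref{equiv}. For suitable $r$ and $b$ it moves the support into any given non-empty open set $U$. So for Theorem \ref{main} it suffices to construct compactly supported homeomorphisms of $\R^n$.

\section{A family of shears}\label{sec:shears}
From now on $n\geq2$, and we use coordinates $(s,z_2,\dots,z_n)$ on $\R^n$. Fix an integer $u>1$ that is a unit of $\Lambda$, and positive integers $q,a_3,\dots,a_n$. Put $a_2=1$ and
$$\ell_0=1-s-\sum_{i=2}^na_iz_i,\qquad \ell_1=s,\qquad \ell_2=qz_2,\qquad \ell_i=z_i\quad(3\leq i\leq n).$$
We define
\begin{equation}\label{shear}
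g(s,z)=\bigl(s+(u-1)\psi(s,z),\,z\bigr),\qquad \psi=\max\bigl(0,\min(\ell_0/u,\ell_1,\dots,\ell_n)\bigr).
\end{equation}
Let $P$ be the polytope on which $0\leq \ell_1=\min(\ell_0/u,\ell_1,\dots,\ell_n)$. It is given by
$$s\geq0,\qquad s\leq\ell_i\quad(2\leq i\leq n),\qquad \lambda:=(u+1)s+\sum_{i=2}^na_iz_i-1\leq0 .$$
The linear forms $s,\ell_2-s,\dots,\ell_n-s$ form a basis, and the linear part of $\lambda$ is a combination of them with positive coefficients. So $P$ is a simplex, and its facets span the hyperplanes
$$W_0=\{\lambda=0\},\qquad W_1=\{s=0\},\qquad W_i=\{s=\ell_i\}\quad(2\leq i\leq n).$$

\begin{lemma}\label{value}
The map $g$ is a compactly supported, orientation preserving homeomorphism of $\R^n$. It breaks along $\Lambda$-hyperplanes, its pieces lie in $\Aff(\Lambda)$, and
$$c(g)=2\log(u)\,H(P).$$
\end{lemma}
\begin{proof}
The map $g$ is continuous, and it is the identity outside the simplex $\{\ell_i\geq0\text{ for all }i\}$. It preserves each line parallel to the $s$-axis and is increasing on it, with slopes in $\{1/u,1,u\}$. So it is an orientation preserving homeomorphism. Its pieces have coefficients in $\Lambda$ and determinant $1/u$, $1$ or $u$.

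The breaks lie in the hyperplanes $\ell_i=0$, $\ell_i=\ell_j$ and $\ell_0=u\ell_i$ with $i,j\geq1$, and in $\ell_0=0$. Those of the first two kinds contain the origin. The hyperplane $\ell_0=u\ell_1$ contains $(0,1,0,\dots,0)$. The remaining ones contain $(1,0,\dots,0)$. So all are $\Lambda$-hyperplanes.

The determinant is $u$ on $P$, it is $1/u$ on $P'=\{0\leq\ell_0\leq u\ell_i\text{ for all }i\geq1\}$, and it is $1$ elsewhere. Thus $c(g)=\log(u)\,(H(P)-H(P'))$.

Let $\rho\in\Aff(\Lambda)$ be the reflection that fixes the $z_i$ and exchanges $\ell_0$ and $\ell_1$. Let $\alpha$ be the composite of the affine map $g|_{P'}$ with $\rho$, so that
$$\ell_1\circ\alpha=\ell_0/u,\qquad \ell_0\circ\alpha=\ell_1+(1-1/u)\ell_0,\qquad\ell_i\circ\alpha=\ell_i\quad(i\geq2).$$
The inequalities $\ell_1\geq0$, $u\ell_1\leq\ell_0$ and $\ell_1\leq\ell_i$ that define $P$ pull back under $\alpha$ to $\ell_0\geq0$, $\ell_0\leq u\ell_1$ and $\ell_0\leq u\ell_i$. So $\alpha(P')=P$. As $\det\alpha<0$, equation \eqref{equiv} gives $H(P')=-H(P)$.
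\end{proof}

\section{Choosing the parameters}
It remains to prevent the flags of $P$ from cancelling in $H(P)$. We call a prime $p\nmid m(u+1)$ \emph{good for $u$} if the class of $u+1$ is not in the image of $\Lambda^\times\to\mathbb F_p^\times$.

\begin{lemma}\label{primes}
There are infinitely many primes that are good for $u=m^2$.
\end{lemma}
\begin{proof}
The number $m^2+1$ is prime to $m$ and is not a square. So some prime $\pi\nmid m$ divides it to an odd power. By quadratic reciprocity and Dirichlet's theorem there are infinitely many primes $p$ modulo which $\pi$ is not a square, while $-1$ and all other prime factors of $m(m^2+1)$ are squares. Modulo such a prime every unit of $\Lambda$ is a square, and $u+1$ is not.
\end{proof}

For $2\leq k\leq n$ write
$$N_k=1+q(u+1+a_3+\dots+a_k),$$
so that $N_2=1+q(u+1)$.

\begin{lemma}\label{param}
Let $p$ be good for $u$. There are positive integers $q,a_3,\dots,a_n$ and primes $p_2=p,p_3,\dots,p_n$ not dividing $m$ such that for all $2\leq j,k\leq n$:
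\begin{enumerate}
\item $p_k$ divides $N_k$;
\item $p_k$ divides $a_j$ if and only if $j>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $q$ with $(u+1)q\equiv-1\pmod p$. Let $k\geq3$, and suppose that $p_j$ and $a_j$ have been chosen for $j<k$. Let $p_k$ be a prime that does not divide $mqN_{k-1}\prod_{j<k}p_ja_j$. By the Chinese remainder theorem there is an $a_k>0$ with
$$a_k\equiv0\pmod{p_2\cdots p_{k-1}},\qquad qa_k\equiv-N_{k-1}\pmod{p_k}.$$
Then $p_k$ divides $N_k=N_{k-1}+qa_k$ and does not divide $a_k$. The later steps make $p_k$ divide $a_j$ for all $j>k$.
\end{proof}

Fix parameters as in Lemma \ref{param}. For $2\leq k\leq n$ let
$$E_k=W_0\cap W_2\cap\dots\cap W_k .$$
This is the span of a face of $P$ of codimension $k$.

\begin{lemma}\label{unique}
Among the spans of the faces of $P$ of codimension $k$, the only one that avoids $p_k$ is $E_k$.
\end{lemma}
\begin{proof}
On $W_2\cap\dots\cap W_k$ we have $z_3=\dots=z_k=s=qz_2$, and so
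$$\lambda=N_kz_2+\sum_{j>k}a_jz_j-1 .$$
At a point with coordinates in $\Z_{(p_k)}$ this is congruent to $-1$ modulo $p_k$. Hence $E_k$ avoids $p_k$.

Conversely, let $E$ be the span of a face of codimension $k$ that avoids $p_k$. It does not contain the origin, so it is the intersection of $W_0$ with $k-1$ of the hyperplanes $W_1,\dots,W_n$. Suppose that $W_j$ is not among these for some $2\leq j\leq k$. Then $E$ contains the point with $z_j=1/a_j$ and all other coordinates zero. This is a contradiction, because $p_k\nmid a_j$. So the $k-1$ hyperplanes are $W_2,\dots,W_k$.
\end{proof}

\begin{lemma}\label{noswap}
No $\alpha\in\Aff(\Lambda)$ satisfies $\alpha(E_2)=E_2$ and $\alpha(W_2)=W_0$.
\end{lemma}
\begin{proof}
The functions $z_2,\dots,z_n$ are coordinates on $W_2$ that identify its $\Lambda$-points with $\Lambda^{n-1}$. Since $a_2=1$, the functions $s,z_3,\dots,z_n$ do the same for $W_0$. Put $\mu=s-qz_2$. In these coordinates $E_2$ is the zero set of each of
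$$\lambda|_{W_2}=N_2z_2+\sum_{j\geq3}a_jz_j-1,\qquad \mu|_{W_0}=N_2s+q\sum_{j\geq3}a_jz_j-q .$$
The coefficients of each function, including the constant term, generate the unit ideal of $\Lambda$, because $\gcd(N_2,q)=1$. This property is preserved by affine changes of coordinates that are invertible over $\Lambda$. It determines the equation of a hyperplane up to a unit.

So if $\alpha$ exists, then $\mu\circ\alpha=\eta\lambda$ on $W_2$ for some $\eta\in\Lambda^\times$. We evaluate this at the origin, which lies in $W_2$. The right hand side is $-\eta$. The point $\alpha(0)$ is a $\Lambda$-point of $W_0$, and $p$ divides $N_2,a_3,\dots,a_n$. So the left hand side is congruent to $-q$ modulo $p$. Thus $q\equiv\eta$, and hence $u+1\equiv-\eta^{-1}\pmod p$. This is impossible, since $p$ is good for $u$.
\end{proof}

\begin{prop}\label{coefficient}
Let $\Phi$ be the flag $E_n\subset\dots\subset E_2\subset W_0$. The coefficient of $[\Phi]$ in $c(g)$ is $\pm2\log u$.
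\end{prop}
\begin{proof}
Let $\Psi$ be a flag of $P$ with $[\Psi]=[\Phi]$. For each $k\geq2$ its member of codimension $k$ avoids $p_k$, so it is $E_k$ by Lemma \ref{unique}. Its hyperplane contains $E_2$ and is therefore $W_0$ or $W_2$. Lemma \ref{noswap} excludes $W_2$. So $\Psi=\Phi$, and by Lemma \ref{flags} the coefficient of $[\Phi]$ in $H(P)$ is $\pm1$. Now apply Lemma \ref{value}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g_1,\dots,g_r\in G_U$. Only finitely many orbits of flags occur in $c(g_1),\dots,c(g_r)$. By Lemma \ref{primes} there is a prime $p$ that is good for $u=m^2$ and is not avoided by the codimension $2$ member of any flag in these orbits.

Choose parameters for $p$ as in Lemma \ref{param}, and conjugate the map \eqref{shear} into $G_U$. By Proposition \ref{coefficient}, its image under $c$ involves an orbit whose codimension $2$ member avoids $p$. So this image is not in the rational span of $c(g_1),\dots,c(g_r)$. Hence $c(G_U)$ has infinite rank.

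The image of any subgroup containing $G_U$ is then a subgroup of infinite rank of a free abelian group, and so it is itself free abelian of infinite rank. A group with such a quotient is not the normal closure of a finite set.
\end{proof}

\section{Examples, remarks and questions}
\subsection{A dyadic example in the plane}
Take $n=m=u=2$. The image of $\Z[1/2]^\times$ modulo $31$ is $\{\pm1,\pm2,\pm4,\pm8,\pm16\}$, so $31$ is good for $2$. With $q=10$ we obtain
$$g(s,z)=\Bigl(s+\max\bigl(0,\min\bigl(\tfrac{1-s-z}{2},\,s,\,10z\bigr)\bigr),\ z\Bigr).$$
This map is supported in the standard triangle and has three pieces there. It fixes the boundary of the triangle and moves the single vertex $(10/31,1/31)$ to $(20/31,1/31)$. By Proposition \ref{coefficient} it has infinite order in the abelianization of $G_2(\Z[1/2])$.

\subsection{Maps with dyadic vertices}
Vertices outside $\Lambda^n$ arise as soon as maps are composed. For instance, the dyadic lines $x+y=1$ and $y=2x$ cross at $(1/3,2/3)$. Let $V_n(\Lambda)$ be the subgroup generated by the elements of $G_n(\Lambda)$ that are affine on a triangulation with vertices in $\Lambda^n$.

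\begin{prop}\label{vertices}
The homomorphism $c$ vanishes on $V_n(\Lambda)$. For $n\geq2$ the normal closure of $V_n(\Lambda)$ in $G_n(\Lambda)$ has infinite index.
\end{prop}
\begin{proof}
Every flag of rational linear subspaces is spanned by the initial segments of a basis of $\Z^n$. So all flags $\Phi$ with $\Phi_0\subset\Lambda^n$ lie in one orbit. Let $P$ be a simplex with vertices in $\Lambda^n$. Its flags come in pairs that differ only in the vertex, and by Lemma \ref{flags} the two flags of a pair have opposite signs. Hence $H(P)=0$. The second claim follows from Theorem \ref{main}.
\end{proof}

The same computation shows that $c$ vanishes for $n=1$, in agreement with the finite generation of $F$. Our argument leaves the following questions open.

\begin{question}
For which $n\geq2$ is $V_n(\Lambda)$ finitely generated?
\end{question}

\begin{question}
What is the image of $c$, and what is the full abelianization of $G_n(\Lambda)$?
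\end{question}

\end{document}
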